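\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand\ACT{\textit{ACT}}
\newcommand\Exp{\mathcal{E}}
\newcommand\Nat{\mathbb{N}}
\newcommand\SMart{\emph{super-martingale}}
\newcommand\Progress{\emph{progress}}
\newcommand\Cover{\emph{cover}}
\newcommand\Sec[1]{\S\ref{#1}}
\newcommand\Thm[1]{Thm.~\ref{#1}}
\newcommand\Lem[1]{Lem.~\ref{#1}}
\begin{document}
\title{A complete rule for almost-certain termination\\ under unbounded demonic choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend McIver and Morgan's super-martingale rule for termination with probability one to a rule that is sound and complete with no bound on demonic choice. It covers discrete distributions on any state space, and arbitrary distributions on standard Borel spaces. The completeness theorems known for rules of this kind assume finite branching or no demonic choice.

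The new rule uses a well-founded family of super-martingales, and we prove that something of the sort is unavoidable: no sound rule that inspects a bounded number of expected values per transition is complete, even for countable systems, and whatever ordinal variants it uses as well. For countable systems a finite number per state does suffice. We also determine exactly which systems the original rule can handle.
\end{abstract}

\section{Introduction}

A probabilistic and demonic program takes each step in two parts: an adversary, the demon, picks a distribution, and the next state is drawn from it. We want to prove that such a program terminates with probability one, whatever the demon does, by conditions that mention only one step at a time.

McIver and Morgan \cite{MM16} gave such a rule and proved it sound. It asks for one real-valued variant that does not increase on average, and that decreases with a probability and by an amount controlled by its current value. Majumdar and Sathiyanarayana \cite{MS25} later proved it complete for countable, finitely branching systems. A related rule is now known to be complete for Markov processes on general state spaces, without a demon \cite{LMSS26}.

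The model of \cite{MM16}, however, allows the demon infinitely many choices, and there the rule fails already for ``choose any natural number and count down to zero''. For programs without probability the remedy is an ordinal-valued variant \cite{AP86}. One would therefore hope that
\begin{quote}
one super-martingale and one ordinal variant, or at worst a fixed number of each, suffice for every program that terminates almost certainly.
\end{quote}
We show that this is false, and we give a rule that does suffice.

Our contributions are:
\begin{enumerate}
\item A rule that contains both McIver and Morgan's and the ordinal-variant rule, and that is sound and complete under unbounded demonic choice, for discrete and for continuous distributions (\Thm{t:sound}, \Thm{t:complete});
\item A normal form for countable systems, in which only finitely many inequalities are checked at each state (\Thm{t:finite});
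\item An exact description of the systems to which McIver and Morgan's rule applies (\Thm{t:mm}); and
\item A countable terminating system that no sound rule can handle with a bounded number of expected values per transition (\Thm{t:lower}). On it, transitions with $M{+}1$ outcomes require a number of expected values linear in $M$.
\end{enumerate}

\section{Description of the ranked rule}

\subsection{The setting, and the rule being extended}\label{s:setting}

The state space $S$ is split into terminated states $S_0$ and the others $S_\ast$. Each $s$ in $S_\ast$ has a non-empty set $T(s)$ of distributions on $S$, its \emph{transitions}. For $s$ in $S_0$ we let $T(s)$ contain only the point distribution at $s$. We write $\Exp_\delta f$ for the expected value of $f$ over $\delta$. The system is \emph{almost-certainly terminating}, or \ACT, if from every state and under every scheduler it reaches $S_0$ with probability one. Schedulers and measurability are dealt with in \Sec{s:demon}.

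The \emph{$p,d$ rule} of \cite{MM16} asks for a function $V{:}\,S{\to}[0,\infty)$ that is zero exactly on $S_0$, and for non-increasing strictly positive functions $p{\leq}1$ and $d$ on the positive reals. For all $s$ in $S_\ast$ and $\delta$ in $T(s)$, with $v{=}V(s)$, it requires
\[
 \Exp_\delta V\leq v \qquad\text{and}\qquad \delta\{s'\mid V(s')\leq v{-}d(v)\}\geq p(v)~.
\]
The \emph{$\nabla$ rule} of the same paper replaces both conditions by $\Exp_\delta V\leq v{-}\nabla(v)$, for a non-increasing strictly positive $\nabla$.

\subsection{The ranked rule}\label{s:rule}

\begin{description}
\item[Choose a \textit{family of variants} ---]
Take a set $I$ with a well-founded relation $\prec$, and for each $i$ in $I$ a function $V_i{:}\,S{\to}[0,1]$ that is zero on $S_0$. Put
\[
 V_{\prec i}(s)~=~\inf_{j\prec i}V_j(s)~.
\]
If there is no $j{\prec}i$, let $V_{\prec i}$ be $1$ on $S_\ast$ and $0$ on $S_0$.

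\item[Check \SMart\ ---]
For all $i$, all $s$ in $S_\ast$ and all $\delta$ in $T(s)$,
\[
 \Exp_\delta V_i~\leq~V_i(s)~.
\]

\item[Check \Progress\ ---]
For each $i$ there is a non-increasing $p_i{:}\,[0,1){\to}(0,1]$ such that, for all $s$ in $S_\ast$ with $v=V_i(s)<1$ and all $\delta$ in $T(s)$,
\[
 \Exp_\delta V_{\prec i}~\leq~1-p_i(v)~.
\]

\item[Check \Cover\ ---]
There is a constant $c{<}1$ such that every state $s$ has $V_i(s){\leq}c$ for some $i$.
\end{description}
The conclusion is that the system is \ACT.

One should read $V_i(s)$ as a claimed upper bound on the probability of running forever from $s$. Where $V_i(s){=}1$ nothing is claimed and nothing needs checking. Elsewhere, \Progress\ says that one step gives some chance of benefiting from an earlier claim.

A useful special case is the \emph{strict form}. There $I$ is an ordinal, $V_\alpha(s)$ is non-increasing in $\alpha$, \Cover\ holds, and the other two conditions are replaced by
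\begin{equation}\label{e:strict}
 \Exp_\delta V_{<\alpha}~\leq~V_\alpha(s)\qquad\text{for all $\alpha$, all $s$ in $S_\ast$ and all $\delta$ in $T(s)$.}
\end{equation}
This gives \SMart\ because $V_\alpha{\leq}V_{<\alpha}$, and it gives \Progress\ with $p_\alpha(v)=1{-}v$.

\subsection{Discussion and comparison}

\paragraph{The $p,d$ rule is an instance.}
Given $V,p,d$, let $I$ consist of the positive reals obtainable from the positive integers by applying $H\mapsto H{-}d(H)$ zero or more times. Put $H{-}d(H)\prec H$ whenever both are in $I$. A descending chain from $H$ has steps of size at least $d(H)$, so $\prec$ is well-founded. Set
\[
 V_H~=~\min(1,V/H)~.
\]
Then \SMart\ and \Cover\ are immediate. For \Progress, let $s$ be in $S_\ast$ with $v=V_H(s)<1$. We have $d(H)\leq d(V(s))\leq V(s)<H$, so $H'=H{-}d(H)$ is in $I$. With probability at least $p(H)$ the next state has
\[
 V_{H'}~\leq~\frac{V(s)-d(H)}{H-d(H)}~\leq~v~.
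\]
Thus we can take $p_H(v)=p(H)(1{-}v)$. What the ranked rule adds is that its variants need not be rescalings of a single function.

\paragraph{Ordinal variants are an instance.}
Suppose that an ordinal-valued $U$ decreases with certainty on every step from $S_\ast$. Let $V_\alpha$ be $0$ on $S_0$ and wherever $U{\leq}\alpha$, and $1$ elsewhere. This family satisfies the strict form.

\subsection{Other approaches}

\textbf{McIver, Morgan, Kaminski and Katoen} \cite{MMKK18} formulate the $p,d$ rule in a program logic and prove it sound there.

\medskip\noindent
\textbf{Majumdar and Sathiyanarayana} \cite{MS25} separate the super-martingale from the variant, and prove both their rule and the $p,d$ rule complete. Their programs have countably many states and finite branching, and they explicitly exclude unbounded demonic choice and continuous sampling. They also show that their certificates are expressible in arithmetic, a kind of question we do not treat. For the different property of finite expected running time, they had earlier combined an ordinal with a family of super-martingales \cite{MS24}.

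\medskip\noindent
\textbf{Labbadi, Majumdar, Sathiyanarayana and Soudjani} \cite{LMSS26} give a complete rule, with one super-martingale and one variant, for Markov processes on general state spaces; see also \cite{KMMS26}. Those processes have no demonic choice.

\medskip\noindent
\textbf{Agrawal, Chatterjee and Novotn\'y} \cite{ACN18} use finitely many super-martingales, ordered lexicographically. Our \Thm{t:lower} applies to that method in every dimension at once.

\medskip\noindent
Two further ideas are close to ours. Treating a local quantity as an allowance for failure is the idea behind the error credits of \textbf{Aguirre et al.}\ \cite{Eris24}. And a family in strict form can be read as the tail probabilities of a random ordinal, which makes it a transfinite, demonic relative of the distribution-valued super-martingales of \textbf{Kura and Unno} \cite{KU25}. Older sources are discussed in \Sec{s:history}.

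\section{Treatment of demonic choice and measurability}\label{s:demon}

A \emph{scheduler} chooses at each time $t$ a member of $T(X_t)$, where $X_t$ is the current state. It may use the whole history, and may randomise. We write $\Pr^\sigma_s$ for the resulting probability under scheduler $\sigma$ from state $s$. After any finite history, the rest of a run is again a run under some scheduler.

The word ``system'' means either of the following.
\begin{description}
\item[Discrete systems ---] The set $S$ is arbitrary, and each $T(s)$ is an arbitrary non-empty set of countably supported distributions. This is the model of \cite{MM16}. Schedulers randomise discretely, and there are no measurability conditions.
\item[Borel systems ---] The space $S$ is standard Borel, $S_0$ is Borel, and transitions are Borel probability measures. The set $\Gamma=\{(s,\delta)\mid\delta\in T(s)\}$ is analytic, for example Borel. Schedulers and variants are universally measurable, and the index set $I$ must be countable.
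\end{description}
In both cases put $\Phi f(s)=\sup_{\delta\in T(s)}\Exp_\delta f$.

For Borel systems we use three standard facts. Call $f{:}\,S{\to}[0,1]$ \emph{upper semianalytic} if all the sets $\{f{>}r\}$ are analytic.
\begin{description}
\item[(B1)] Upper semianalytic functions are universally measurable, and are closed under countable infima and under $\Phi$. For such an $f$ and any $\eta{>}0$ there is a universally measurable selection $s\mapsto\delta_s\in T(s)$ with $\Exp_{\delta_s}f\geq\Phi f(s){-}\eta$ for all $s$ \cite[Ch.\,7]{BS78}.
\item[(B2)] The probability measures that give measure one to a fixed analytic set form an analytic set. A probability measure on a product of two standard Borel spaces factors into its first marginal and a Borel kernel \cite[Ch.\,7]{BS78}.
\item[(B3)] An analytic well-founded relation on a standard Borel space has countable rank \cite[Thm.\,31.1]{Kechris95}.
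\end{description}
In discrete systems, selections and factorisations exist trivially.

\section{Proof of the ranked rule}

\subsection{Proof of soundness}

\begin{theorem}[Soundness]\label{t:sound}
A system that satisfies the ranked rule is \ACT.
\end{theorem}
\begin{proof}
Let $N$ be the event that $S_0$ is never reached. We show by well-founded induction on $i$ that
\begin{equation}\label{e:bound}
 \Pr\nolimits^\sigma_s(N)~\leq~V_i(s)\qquad\text{for all $s$ and $\sigma$.}
\end{equation}
The induction hypothesis gives $\Pr^\sigma_s(N)\leq V_{\prec i}(s)$ for all $s$ and $\sigma$. Conditioning on the first step and using \Progress, we obtain for all $\sigma$
\begin{equation}\label{e:gap}
 \Pr\nolimits^\sigma_s(N)~\leq~1-p_i(v)\qquad\text{whenever $s\in S_\ast$ and $V_i(s)\leq v<1$.}
\end{equation}

Now fix $s$ and $\sigma$, and let $Z_t$ be the conditional probability of $N$ given the history up to $X_t$. By L\'evy's zero-one law, $Z_t{\to}1$ almost everywhere on $N$. By \eqref{e:gap}, we have $Z_t\leq1{-}p_i(v)$ whenever $X_t$ is in $S_\ast$ and $V_i(X_t)\leq v<1$. Hence $V_i(X_t){\to}1$ almost everywhere on $N$. Fatou's lemma and \SMart\ now give
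\[
 \Pr\nolimits^\sigma_s(N)~\leq~\liminf_t\,\mathrm{E}^\sigma_s\,V_i(X_t)~\leq~V_i(s)~,
\]
which is \eqref{e:bound}.

By \eqref{e:bound} and \Cover\ we have $Z_t\leq c<1$ for all $t$. Since $Z_t{\to}1$ almost everywhere on $N$, that event has probability zero. \qed
\end{proof}

\subsection{Proof of completeness}

Let $q_0$ be $1$ on $S_\ast$ and $0$ on $S_0$, and define
\[
 q_{\alpha+1}=\Phi q_\alpha~,\qquad q_\lambda=\inf_{\alpha<\lambda}q_\alpha\quad\text{for limit ordinals $\lambda$.}
\]
These functions are zero on $S_0$. They are non-increasing in $\alpha$, because $q_1{\leq}q_0$ and $\Phi$ is monotonic. In Borel systems we use only countable $\alpha$, for which $q_\alpha$ is upper semianalytic by (B1). For finite $n$, the usual backward induction shows that $q_n(s)=\sup_\sigma\Pr^\sigma_s(X_n\in S_\ast)$.

The next lemma is a form of K\"onig's lemma for random paths \cite{PS82,MPS91}. We need one ordinal that serves for all states, and so we give a direct proof.

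\begin{lemma}\label{l:zero}
If the system is \ACT, then $q_\theta$ is everywhere zero for some $\theta$. If the system is Borel, or if $S$ is countable, then $\theta$ can be taken countable.
\end{lemma}
\begin{proof}
Fix $\varepsilon{>}0$, and let $D$ be the set of distributions $\nu$ on $S$ with $\nu(S_\ast){\geq}\varepsilon$. For $\nu,\nu'$ in $D$ write $\nu\leadsto\nu'$ if some distribution $\rho$ on $\Gamma$ has first marginal $\nu$ and satisfies $\nu'=\int\delta\;\rho(\mathrm{d}s,\mathrm{d}\delta)$. In a discrete system all these distributions are taken to be discrete.

\smallskip
\emph{There is no infinite chain $\nu_0\leadsto\nu_1\leadsto\cdots$.}
Suppose there were, and factor the witness for the $t$-th link into $\nu_t$ and a kernel $\kappa_t$. Then $\kappa_t(s)$ is concentrated on $T(s)$ for all $s$ in a measurable set of full $\nu_t$-measure. Consider the scheduler that at time $t$ uses $\kappa_t(X_t)$ on that set, and some fixed selection elsewhere. If $X_0$ has distribution $\nu_0$, then by induction $X_t$ has distribution $\nu_t$. The probability of never reaching $S_0$ is then $\lim_t\nu_t(S_\ast)\geq\varepsilon$, contradicting \ACT.

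So each $\nu$ in $D$ has an ordinal rank $\mathrm{rk}(\nu)=\sup\{\mathrm{rk}(\nu'){+}1\mid\nu\leadsto\nu'\}$. Choose $\theta_\varepsilon$ above all these ranks. In a Borel system, $\leadsto$ is the restriction to the Borel set $D$ of a Borel image of $\{\rho\mid\rho(\Gamma){=}1\}$. It is therefore analytic by (B2), and $\theta_\varepsilon$ can be taken countable by (B3).

\smallskip
\emph{If $\Exp_\nu q_\alpha>\varepsilon$, then $\nu$ is in $D$ and $\mathrm{rk}(\nu)\geq\alpha$.}
Membership holds because $q_\alpha{\leq}q_0$. For the rank we use induction on $\alpha$. The zero case is trivial, and the limit case follows from monotonicity. Suppose $\Exp_\nu q_{\alpha+1}>\varepsilon{+}\eta$ with $\eta{>}0$. Select $\delta_s$ in $T(s)$ with $\Exp_{\delta_s}q_\alpha\geq q_{\alpha+1}(s){-}\eta$, and put $\nu'=\int\delta_s\,\nu(\mathrm{d}s)$. Then $\Exp_{\nu'}q_\alpha>\varepsilon$, and the image of $\nu$ under $s\mapsto(s,\delta_s)$ witnesses $\nu\leadsto\nu'$. Hence $\mathrm{rk}(\nu)>\mathrm{rk}(\nu')\geq\alpha$.

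\smallskip
Taking point distributions for $\nu$ gives $q_{\theta_\varepsilon}\leq\varepsilon$ everywhere. So $\theta=\sup_n\theta_{1/n}$ has $q_\theta{=}0$, and it is countable in the Borel case.

Finally let $S$ be countable, and take the least $\theta$ with $q_\theta{=}0$. For $\alpha{<}\theta$ we have $q_{\alpha+1}\neq q_\alpha$, since otherwise the sequence would be constant from $\alpha$ on. So there are a state $s$ and a rational $r$ with $q_{\alpha+1}(s)<r<q_\alpha(s)$. Distinct $\alpha$ give distinct pairs $(s,r)$, and thus $\theta$ is countable. \qed
\end{proof}

\begin{theorem}[Completeness]\label{t:complete}
Every \ACT\ system, discrete or Borel, satisfies the ranked rule in its strict form.
\end{theorem}
\begin{proof}
Take $\theta$ from \Lem{l:zero}, and put $V_\alpha=q_{\alpha+1}$ for $\alpha{\leq}\theta$. Then $V_{<\alpha}=q_\alpha$, so \eqref{e:strict} holds by the definition of $q_{\alpha+1}$. Also $V_\theta{=}0$, which gives \Cover. \qed
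\end{proof}

\subsection{Finitely many inequalities at each state}

The strict form appears to impose infinitely many inequalities on a transition. But $V_{<\alpha}$ is non-increasing in $\alpha$. So at a state $s$ it is enough to check \eqref{e:strict} for the least $\alpha$ at which $V_\alpha(s)$ takes each of its values.

\begin{theorem}[Finite certificates]\label{t:finite}
Every \ACT\ system with countable $S$ satisfies the strict form with a countable index set, in such a way that $\{V_\alpha(s)\mid\alpha\in I\}$ is finite for each $s$.
\end{theorem}
Such a certificate labels each state with a finite list of pairs, each an ordinal and a real, and there is one inequality for each pair.

\begin{proof}
We round the $q_\alpha$ down, and pay for the rounding with the slack of one further super-martingale. Assume $S_\ast$ is not empty, and take a countable $\theta$ from \Lem{l:zero}. Choose weights $w_\alpha{>}0$ for $\alpha{<}\theta$ with sum $1/2$, and put
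\[
 G=\sum_{\alpha<\theta}w_\alpha q_\alpha~,\qquad
 \eta=\sum_{\alpha<\theta}w_\alpha(q_\alpha-q_{\alpha+1})~.
\]
Then $G\leq1/2$, and $\Exp_\delta G\leq G(s){-}\eta(s)$ for $\delta$ in $T(s)$. For $s$ in $S_\ast$ the least $\beta$ with $q_\beta(s){<}1$ is a successor no greater than $\theta$, and so $\eta(s){>}0$.

For $\alpha{\leq}\theta$ let $V_\alpha$ be zero on $S_0$, and on $S_\ast$ put
\[
 V_\alpha(s)~=~\min\Bigl(1,~\eta(s)\bigl\lfloor q_{\alpha+1}(s)/\eta(s)\bigr\rfloor+G(s)\Bigr)~.
\]
This is non-increasing in $\alpha$, and takes finitely many values for each $s$. We have $V_\theta=G\leq1/2$, which gives \Cover. Since $V_{<\alpha}\leq q_\alpha{+}G$, for $s$ in $S_\ast$ and $\delta$ in $T(s)$ we get
\[
 \Exp_\delta V_{<\alpha}~\leq~\min\bigl(1,~q_{\alpha+1}(s)-\eta(s)+G(s)\bigr)~\leq~V_\alpha(s)~,
\]
which is \eqref{e:strict}. \qed
\end{proof}

\subsection{Discussion of the conditions}

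\subsubsection{Why must $\prec$ be well-founded?}
A state that steps only to itself would otherwise pass, with $V_i{=}1/2$ there for every integer $i$.

\subsubsection{Why must $c$ be the same for all states?}
Take a random walk biased away from its target, and put $V_n=q_{n+1}$. Then \eqref{e:strict} holds, and every state has $V_n{<}1$ for some $n$. But the walk is not \ACT.

\subsubsection{Can the lists in \Thm{t:finite} have bounded length?}
They cannot, and changing the rule does not help. That is the subject of \Sec{s:lower}.

\section{Relation to the rule of McIver and Morgan}\label{s:mm}

The $p,d$ rule applies just when the first $\omega$ of the functions $q_\alpha$ already converge to zero, with some uniformity.

\begin{theorem}[Exact reach of the $p,d$ rule]\label{t:mm}
For any system the following are equivalent.
\begin{description}
\item[(a)] The $p,d$ rule applies.
\item[(b)] The $\nabla$ rule applies.
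\item[(c)] $S$ is a countable union of sets on each of which $q_n{\to}0$ uniformly.
\end{description}
In particular, for countable $S$ these rules apply just when $q_n(s){\to}0$ for every $s$.
\end{theorem}
\begin{proof}
\emph{(a) implies (c).} This is the soundness argument of \cite{MM16} with its constants retained. Fix $H{>}0$ and put $K=\lceil H/d(H)\rceil$. From any state with $V{\leq}H$, the probability of terminating within $K$ steps is at least $p(H)^K$. By the maximal inequality for super-martingales, the probability from $s$ that $V$ ever exceeds $H$ is at most $V(s)/H$. Hence
\[
 q_n(s)~\leq~V(s)/H+\bigl(1-p(H)^K\bigr)^{\lfloor n/K\rfloor}~.
\]
As $H$ is arbitrary, $q_n{\to}0$ uniformly on $\{V{\leq}m\}$ for each integer $m$.

\smallskip
\emph{(c) implies (b).} We may assume that the sets in (c) increase, say $C_1\subseteq C_2\subseteq\cdots$. Choose positive integers $N_1<N_2<\cdots$ so that the average
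\[
 \bar q_j~=~\frac1{N_j}\sum_{n<N_j}q_n
\]
is at most $2^{-j}$ on $C_j$, and put $V=\sum_{j\geq1}\bar q_j$. Then $V$ is finite everywhere, and zero exactly on $S_0$. For $s$ in $S_\ast$ and $\delta$ in $T(s)$ we have $\Exp_\delta q_n\leq q_{n+1}(s)$ and $q_0(s){=}1$. Each average therefore telescopes, and
\[
 \Exp_\delta V~\leq~V(s)-\sum_{j\geq1}\frac{1-q_{N_j}(s)}{N_j}~.
\]
Let $v{=}V(s)$ and $J(v)=\lfloor2v\rfloor{+}1$. Some $j{\leq}J(v)$ has $\bar q_j(s)<1/2$, and so also $q_{N_j}(s)<1/2$. Thus $\nabla(v)=1/(2N_{J(v)})$ meets the $\nabla$ rule.

\smallskip
\emph{(b) implies (a).} As in \cite{MM16}, Markov's inequality bounds the probability that the next value of $V$ exceeds $v{-}\nabla(v)/2$ by
\[
 \frac{v-\nabla(v)}{v-\nabla(v)/2}~\leq~1-\frac{\nabla(v)}{2v}~.
\]
So take $d(v)=\nabla(v)/2$ and $p(v)=\min(1,\nabla(v)/(2v))$. \qed
\end{proof}

The next result extends the existence of $p,d$ certificates proved in \cite{MS25} to distributions with infinite support, and to infinite but compact demonic choice.

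\begin{corollary}
If $S$ is countable and each $T(s)$ is compact in total variation, then the $p,d$ rule applies if and only if the system is \ACT.
\end{corollary}
\begin{proof}
The continuous functions $\delta\mapsto\Exp_\delta q_n$ decrease to the continuous function $\delta\mapsto\Exp_\delta q_\omega$. By Dini's theorem they do so uniformly on $T(s)$, and hence $\Phi q_\omega=q_\omega$. The sequence $q_\alpha$ is thus constant from $\omega$ on. If the system is \ACT, then $q_\omega{=}0$ by \Lem{l:zero}, and \Thm{t:mm} applies. The converse is soundness. \qed
\end{proof}

\section{Examples beyond the $p,d$ rule}

\subsection{The restarting walk (terminates)}

The states are the natural numbers, a restart state $r$ and a terminated state $\bot$. From $r$ the demon moves to any natural number. From $n{\geq}1$ the walker moves to $n{-}1$ or $n{+}1$, and from $0$ to $\bot$ or $r$, with probability $1/2$ each. Since $q_n(r){=}1$ for all $n$, the $p,d$ rule does not apply.

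For the ranked rule use the indices $1,2,\ldots,\omega$. For finite $H$ put $V_H(r){=}1$ and $V_H(n)=\min(1,\frac12{+}\frac n{2H})$, and let $V_\omega$ be $1/2$ on all of $S_\ast$. Then \SMart\ and \Cover\ are immediate. From $n{<}H$, the walker moves with probability $1/2$ to $\bot$ or to a state where $V_{H-1}\leq1{-}\frac1{2H}$, so we can take $p_H=\frac1{4H}$. And $\Exp_\delta V_{<\omega}=1/2$ for every transition from $S_\ast$, so we can take $p_\omega=1/2$.

\subsection{The tinsel forest (terminates)}

This example has no demon. It collects all versions of the ``tinsel'' process of \cite{MM16}. The states are the natural numbers, which count down to $S_0{=}\{0\}$, and all sequences $g=(g_1,g_2,\ldots)$ of natural numbers. From $g$ we pick $m{\geq}1$ with probability $2^{-m}$ and move to $g_m$. The strict form holds with $V_n=q_{n+1}$.

Suppose $q_n{\to}0$ uniformly on each of $C_1,C_2,\ldots$\,. Choose $g_m$ so that $q_{g_m}<2^{-m}$ on $C_m$. The resulting state $g$ has $q_{g_m}(g)\geq2^{-m}$ for all $m$, and so lies in no $C_m$. By \Thm{t:mm}, no single $p,d$ certificate serves all initial states.

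\subsection{The relay (terminates)}\label{s:relay}

Let $A=\{a_1<\cdots<a_M\}$ and $B=\{b_1<b_2<\cdots\}$ range over finite subsets of $\Nat$ with at least two elements. The states are the terminated state $\bot$, the sets $A$, and the pairs $(A,i)$ with $1{\leq}i{\leq}M$.
\begin{itemize}
\item A set $A$ has just one transition $\delta_A$. It goes to $\bot$ with probability $1/M^2$, and otherwise to $(A,i)$ with $i$ uniformly distributed.
\item From $(A,i)$ the demon moves, with certainty, to a state of its choice among
\begin{itemize}
\item the sets $B$ of size $M$ with $b_j<a_j$ for all $j{\neq}i$,
\item the sets $B$ of any size with $\max B<\min A$, and
\item the state $\bot$.
\end{itemize}
\end{itemize}
Think of $M$ counters that all run down, except that a randomly chosen one may be raised, though not past the next. Only the last counter can be raised without limit. To keep going, the demon must hand a large value along from position $M$ to position $1$. That takes about $M^2$ rounds, and so carries a constant risk of termination however large $M$ is.

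\begin{lemma}\label{l:relay}
The relay satisfies the strict form with index set $\omega$, and so is \ACT.
\end{lemma}
\begin{proof}
For an integer $n$, let $r$ be the number of elements of $A$ that are less than $n$. Put $c_n(A)=r/M$. Put $c_n(A,i)=(r{-}1)/M$ if $i{=}r$, and $c_n(A,i)=r/M$ otherwise. Both are non-decreasing in $n$, and zero for $n{\leq}0$.

Any set $B$ available from $(A,i)$ satisfies
\begin{equation}\label{e:demon}
 c_{n-1}(B)~\geq~c_n(A,i)~.
\end{equation}
This is trivial if the right side is zero. Otherwise let $j=Mc_n(A,i)$, so that $j{\neq}i$ and $a_j\leq n{-}1$. A move of the first kind has $b_j<n{-}1$, and one of the second kind has $\max B<n{-}1$. Either gives \eqref{e:demon}.

The average of $c_n(A,i)$ over $i$ is at least $c_n(A)-1/M^2$. With $x=1-c_n(A)/2$, which is at least $1/2$, we therefore have
\begin{equation}\label{e:random}
 \Bigl(1-\frac1{M^2}\Bigr)\frac1M\sum_i\Bigl(1-\frac{c_n(A,i)}2\Bigr)
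 ~\leq~\Bigl(1-\frac1{M^2}\Bigr)\Bigl(x+\frac1{2M^2}\Bigr)~\leq~x~.
\end{equation}

Now define, for $m{\geq}0$,
\[
 V_m(A)=1-\tfrac12\,c_{\lfloor(m-1)/2\rfloor}(A)~,\qquad
 V_m(A,i)=1-\tfrac12\,c_{\lfloor m/2\rfloor}(A,i)~.
\]
These are non-increasing in $m$, and $V_0$ is $1$ on $S_\ast$. For $m{\geq}1$, condition \eqref{e:strict} follows from \eqref{e:random} at sets and from \eqref{e:demon} at pairs. Every state has $V_m\leq3/4$ for large $m$, which gives \Cover. \qed
\end{proof}

\section{No rule with boundedly many tests is complete}\label{s:lower}

\subsection{What a rule can see}

Suppose that some rule accepts a discrete system, using some certificate. Attach to each $s$ in $S_\ast$ and $\delta$ in $T(s)$ a list of real-valued functions on $S$. We call these the \emph{tests} used by the proof if the rule's premises stay true whenever every $\delta$ is replaced by a distribution with the same support and the same expected values for the functions in its list.

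The tests may depend in any way on the system, the certificate, the state and the transition. Conditions that mention only possible successors, such as the certain decrease of an ordinal, need no tests at all.

The $\nabla$ rule uses one test per transition. The $p,d$ rule uses two, namely $V$ and the indicator of sufficient decrease. A rule that pairs a super-martingale with a variant that decreases with suitable probability, as in \cite{MS25,LMSS26}, also uses two, and would still use two if the variant were ordinal-valued. A lexicographic super-martingale of dimension $k$ uses $k$.

\begin{theorem}[Lower bound]\label{t:lower}
Let $k{:}\,\Nat{\to}\Nat$ satisfy $\liminf_M k(M)/M=0$. For each set-state $A$ of the relay, let any $k(|A|)$ real-valued functions on the state space be given. Then each $\delta_A$ can be replaced by a distribution with the same support, and the same expected values for those functions, so that the resulting system is not \ACT.
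\end{theorem}

\begin{corollary}
No sound rule proves the relay \ACT\ with a bounded number of tests per transition. Thus no such rule is complete, even for countable systems whose distributions have finite support and rational probabilities.
\end{corollary}
\begin{proof}
The rule would also accept the system given by \Thm{t:lower}. \qed
\end{proof}

The order of growth in \Thm{t:lower} is the best possible, because $M$ tests determine $\delta_A$ completely.

\subsection{Proof of the lower bound}

We first show that a few tests leave room to make most of the outcomes much more likely, one at a time.

\begin{lemma}\label{l:boost}
Given $k$ real functions on $\{1,\ldots,M\}$, there are integers $w_1,\ldots,w_M$ between $1$ and $2M$ such that
\[
 w_1+\cdots+w_M~\leq~(2k{+}3)M
\]
and the following holds. For each $i$, some distribution $\pi^i$ of full support has $\pi^i(i)\geq1/w_i$ and gives the $k$ functions the same expected values as the uniform distribution does.
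\end{lemma}
\begin{proof}
Let $u$ be the uniform distribution, and let $P$ be the polytope of distributions that agree with $u$ on the $k$ expected values. It is cut out of the non-negative orthant by $k{+}1$ linear equations. So each of its vertices has at most $k{+}1$ non-zero coordinates. Write $u$ as a convex combination $\sum_x\lambda_x x$ of vertices.

Let $m_i$ be the maximum of $x(i)$ over $P$, attained at $x^i$ say. Then $m_i\geq1/M$, and
\[
 \frac1M~=~\sum_x\lambda_x\,x(i)~\leq~m_i\sum_{x:\,x(i)>0}\lambda_x~.
\]
Dividing by $m_i$ and summing over $i$ gives $\sum_i1/m_i\leq(k{+}1)M$. Now take $\pi^i=(x^i{+}u)/2$ and $w_i=\lceil2/m_i\rceil$. \qed
\end{proof}

If the $w_i$ were the same at every state, the demon could complete a hand-over in about $\sum_iw_i$ rounds, far fewer than $M^2$. The difficulty is that the tests vary with the state, and so might always watch the position that the demon needs next. Ramsey's theorem lets the demon hide that position.

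\begin{proof}[of \Thm{t:lower}]
\emph{Step 1: making the $w_i$ constant.}
For each $A$ of size $M$, apply \Lem{l:boost} to the functions $j\mapsto f(A,j)$, where $f$ ranges over the functions given for $A$. This yields a vector $w(A)$ in $\{1,\ldots,2M\}^M$ and distributions $\pi^{A,i}$. The map $w$ is a finite colouring of the $M$-element subsets of $\Nat$. By Ramsey's theorem there is an infinite $H^M\subseteq\Nat$ on whose $M$-element subsets $w$ is constant.

Choose $2\leq M_1<M_2<\cdots$ with
\begin{equation}\label{e:sum}
 \sum_{m\geq1}\frac{2k(M_m)+4}{M_m}~\leq~\frac14~.
\end{equation}
The demon will play in stages, using sets of size $M_m$ in stage $m$. That stage starts from the set $B_m$ obtained by skipping the first $M_m^2$ elements of $H^{M_m}$ and taking the next $M_m$.

\smallskip
\emph{Step 2: the states of a stage.}
Fix $m$. Write $M{=}M_m$, $L{=}M^2$ and $k{=}k(M)$. Let $H^M=\{h_1<h_2<\cdots\}$, and let $(w_1,\ldots,w_M)$ be its colour. Choose $z\geq2L{+}M$ so large that $h_{z+1-L}>\max B_{m+1}$. For $0{\leq}i{\leq}M$ and $0{\leq}t{\leq}L$ define
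\[
 A(i,t)~=~\{h_{L+j-t}\mid1\leq j\leq i\}~\cup~\{h_{z+j-t}\mid i<j\leq M\}~.
\]
The subscripts in the first part lie between $1$ and $L{+}M$, and those in the second exceed $L{+}M$. So $A(i,t)$ is an $M$-element subset of $H^M$, whose $j$-th element is the one listed for $j$. The set determines $i$, which we call its \emph{phase}. Also $A(M,0)=B_m$.

\smallskip
\emph{Step 3: the new probabilities.}
For $A=A(i,t)$ with $i{\geq}1$, replace $\delta_A$ by the distribution that goes to $\bot$ with probability $1/M^2$, and otherwise to $(A,j)$ with $j$ drawn from $\pi^{A,i}$. This is unambiguous, since a set determines its stage and its phase. Leave every other transition alone. By \Lem{l:boost}, the supports and the given expected values are preserved.

\smallskip
\emph{Step 4: the scheduler.}
Round $t$ of the stage starts at some $A(i,t)$. If its random step leads to $(A(i,t),j)$, the demon moves to
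\[
 \begin{array}{l@{\qquad}l}
  \bot & \text{if $t=L$,}\\
  B_{m+1} & \text{if $t<L$ and $i=0$,}\\
  A(i{-}1,t{+}1) & \text{if $t<L$, $i\geq1$ and $j=i$,}\\
  A(i,t{+}1) & \text{if $t<L$, $i\geq1$ and $j\neq i$.}
 \end{array}
\]
All these moves are allowed. In the second case $\max B_{m+1}<h_{z+1-L}\leq\min A(0,t)$. In the third, every element except the $i$-th moves one place down $H^M$. In the fourth, every element does.

\smallskip
\emph{Step 5: the risk of termination.}
Condition on reaching stage $m$, and let $R$ be the number of its rounds. Each round in phase $i{\geq}1$ ends that phase with probability at least $1/w_i$, either by termination or by drawing $j{=}i$. Phase $0$ has at most one round. Hence
\[
 \mathrm{E}\,R~\leq~1+w_1+\cdots+w_M~\leq~(2k{+}4)M~.
\]
The stage can end at $\bot$ in two ways. The random step may go there, and the total probability of that is $\mathrm{E}\,R/M^2$. Or the demon may go there, which requires $R{>}L$ and so has probability at most $\mathrm{E}\,R/L$. Together these are at most $2(2k{+}4)/M$.

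By \eqref{e:sum}, the run from $B_1$ completes every stage with probability at least $1/2$. The new system is therefore not \ACT. \qed
\end{proof}

\section{Related historical results}\label{s:history}

Characterising the worst-case probability of termination by fixed points goes back at least to Hart and Sharir \cite{HS85}, who treat finitely many processes under fair scheduling.

In gambling theory, the demon's problem is that of staying in a set forever. Purves and Sudderth \cite{PS82} showed that finite horizons determine the optimal probability when choice is finite, and that stop rules must replace them in general. Maitra, Purves and Sudderth \cite{MPS91} proved the Borel version. Stop rules play there the part that ordinals play in \Lem{l:zero}, and we claim no novelty for the idea of iterating transfinitely.

The proof of \Thm{t:mm} builds an unbounded super-martingale by summing a rapidly vanishing sequence of bounded ones. That device is due to Mertens, Samuel-Cahn and Zamir \cite{MSZ78}, and is also used in \cite{MS25}. Those authors sum probabilities of leaving finite sets of states. We sum time-averages of the $q_n$, which supply the strict decrease directly and need no finite sets.

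Finally, \Thm{t:lower} is in the spirit of the result of Kiefer, Mayr, Shirmohammadi and Totzke \cite{KMST22} that reaching a target in a stochastic game can require infinite memory when the opponent branches infinitely. Our proof does not use that result.

\section{Conclusion}

A single variant with $p,d$ proves termination exactly under the uniformity condition of \Thm{t:mm}. A well-founded family of bounded variants proves it whenever it holds. For countable systems, the number of expected values that a complete rule must inspect at a transition is finite but cannot be bounded.

Two limits of these results should be noted. Our completeness is semantic: certificates exist, but we have not fixed an assertion language in which to write them. Arithmetic will not do, since it is insufficient for unbounded choice even without probability \cite{AP86}. And the lower bound counts tests per transition, where a transition is a whole loop body as in \cite{MM16}. It does not constrain rules that first break a transition into single coin flips, since one test determines a coin.

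\end{document}
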